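\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathcal{D}_{\al}}
\newcommand{\da}{D^{\al}}
\newcommand{\ld}{L^{2}(0,1)}
\newcommand{\hz}{{}_{0}H^{\al}(0,1)}
\newcommand{\px}{\frac{\partial}{\partial x}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{\bf A short proof that the divergence of a Caputo flux
generates an analytic semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ryszewska's theorem that $\px(p(x)\da)$ generates an
analytic semigroup on $\ld$, where $\da$ is the Caputo derivative of order
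$\al\in(0,1)$ and $p$ is a strictly positive Lipschitz function. In the inner
product with weight $e^{-2x}/p(x)$, the sector condition follows from one
integration by parts and Plancherel's theorem. The range condition follows from
the Fredholm alternative. The proof also gives the angle of analyticity
$\al\pi/2$, which is optimal for $p\equiv1$.
\end{abstract}

\noindent Keywords: Caputo flux; analytic semigroup; numerical range; weighted
inner product.

\medskip
\noindent AMS subject classifications (2020): 47D06, 35R11, 47B44, 26A33.

\section{Introduction}

This note concerns the space-fractional diffusion problem
\begin{equation}\label{problem}
\left\{\begin{array}{ll}
u_{t}-\px(p(x)\da u)=f & \text{in } (0,1)\times(0,T),\\
u_{x}(0,t)=0,\quad u(1,t)=0 & \text{for } t\in(0,T),\\
u(x,0)=u_{0}(x) & \text{in } (0,1).
\end{array}\right.
\end{equation}
Throughout, $\al\in(0,1)$, $\da$ is the Caputo derivative in $x$, and
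$p\in W^{1,\infty}(0,1)$ satisfies $p\geq\delta>0$. Fractional fluxes were used
by Voller \cite{V} to model infiltration in heterogeneous soil. Ryszewska
\cite[Theorems 2 and 3]{R} proved that the operator
\[
Au=\px(p\,\da u),\qquad
u\in\dd:=\{u\in H^{1+\al}(0,1):\ u'\in\hz,\ u(1)=0\},
\]
generates an analytic semigroup on $\ld$. The space $\hz$, recalled in
Section~2, encodes the boundary condition at $x=0$. The theorem is the basis for
the treatment of a fractional Stefan problem in \cite{R2}.

The proof in \cite{R} has three stages. First, for $p\equiv1$, the resolvent
equation is solved by Mittag-Leffler series, with the help of a theorem on their
zeros. Second, the quadratic form is estimated from both sides in
$H^{(1+\al)/2}$, by means of an energy identity and mapping properties in Sobolev
spaces of negative order. Third, the coefficient $p$ is introduced through a
pointwise inequality of Alikhanov, a commutator estimate, interpolation and a
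perturbation theorem. The first two stages are repeated for Dirichlet conditions
in \cite{RRV}, and the recent survey \cite[Section 3.3]{survey} presents the
result through the same estimates. Baeumer, Kov\'acs and Parry \cite{BKP} obtain
analyticity for a constant-coefficient Dirichlet problem in $C_{0}$ and $L^{1}$
from Mittag-Leffler asymptotics. A variable coefficient is a real obstacle for
the usual inner product, since the quadratic form may then take negative values
\cite{WY,YW}.

Like \cite{R}, we verify a condition on the numerical range and a range
condition. The difference is that we work in the equivalent inner product
\begin{equation}\label{weight}
\langle u,v\rangle=\int_{0}^{1}u\,\overline{v}\;\frac{e^{-2x}}{p(x)}\,dx .
\end{equation}
The factor $1/p$ removes the coefficient from the leading term of
$\langle -Au,u\rangle$. The factor $e^{-2x}$ turns this term into the quadratic
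form, evaluated at $e^{-x}u'$, of the Fourier multiplier $(1+i\xi)^{\al-1}$. This
multiplier takes values in a sector. It is also bounded, so the leading term
dominates $\|\da u\|^{2}_{L^{2}}$, which is enough to absorb the only other term.
For the range condition it suffices to solve $Au=f$, and this is done by
integration. The argument needs no Mittag-Leffler functions, no estimates in
fractional Sobolev norms, no interpolation and no perturbation theorem.

The individual devices are known. Proving positivity of convolution operators by
Plancherel's theorem is classical; see Nohel and Shea \cite{NS} and, for
fractional operators, Ervin and Roop \cite{ER}. Fractional integrals are treated
as multipliers in exponentially weighted spaces by Picard, Trostorff and Waurick
\cite{PTW}; see also \cite{DKP}. Weighting by the reciprocal of the leading
coefficient is familiar from Sturm--Liouville theory, and Wang and Yang \cite{WY}
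solve the stationary one-sided problem by factoring the operator. What we add is
the observation that, with the weight \eqref{weight}, these devices prove the
whole theorem at once.

Section 2 contains the definitions and two lemmas. In Section 3 we recover the
contraction property for $p\equiv1$ and show that our angle is sharp. The main
result, Theorem~\ref{main}, is proved in Section 4 directly from the two lemmas,
independently of Section~3. Section 5 applies it to \eqref{problem}. In the
Appendix we state the textbook generation criterion that we use, and we reprove
the known description of the range of $I^{\al}$.

\section{Preliminaries on fractional operators}

Function spaces are complex. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the
usual inner product and norm of $\ld$, and
$\widehat{h}(\xi)=\int_{\R}e^{-i\xi x}h(x)\,dx$. A $C_{0}$-semigroup is
\emph{analytic of angle} $\theta$ if it has a holomorphic extension to
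$\Sigma_{\theta}=\{z\neq0:|\arg z|<\theta\}$ that is bounded near $0$ in every
smaller sector.

\begin{de}
For $\gamma>0$, $v\in\ld$ and $u\in H^{1}(0,1)$, the fractional integral and the
Caputo derivative are
\[
I^{\gamma}v(x)=\frac{1}{\Gamma(\gamma)}\int_{0}^{x}(x-y)^{\gamma-1}v(y)\,dy,
\qquad \da u=I^{1-\al}u'.
\]
The space $\hz$ consists of all $v\in H^{\al}(0,1)$ if $\al<\frac12$, of those
with $\int_{0}^{1}|v|^{2}x^{-1}dx<\infty$ if $\al=\frac12$, and of those with
$v(0)=0$ if $\al>\frac12$.
\end{de}

Young's inequality shows that $I^{\gamma}$ is bounded on $\ld$, and the Beta
integral gives $I^{1-\al}I^{\al}=I^{1}$. Fractional Sobolev spaces enter only
through the following known fact, which serves to rewrite the domain. A proof is
included in the Appendix.

\begin{prop}[{\cite[Theorem 2.1]{GLY}}]\label{range}
As sets, $\hz=I^{\al}(\ld)$.
\end{prop}

\noindent Thus
\begin{equation}\label{domain}
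\dd=\{u\in H^{1}(0,1):\ u(1)=0,\ u'=I^{\al}g\text{ for some }g\in\ld\}.
\end{equation}
For $u$ and $g$ as in \eqref{domain} we have
\begin{equation}\label{flux}
\da u=I^{1}g\in H^{1}(0,1),\qquad (\da u)(0)=0.
\end{equation}
In particular $A$ maps $\dd$ into $\ld$. It is densely defined, because
$C_{c}^{\infty}(0,1)\subset\dd$.

\begin{lem}\label{onto}
Let $\lambda\in\mathbb{C}$. If $\lambda-A:\dd\to\ld$ is injective, then it is
surjective.
\end{lem}

\begin{proof}
For $f\in\ld$ put
\[
g=\Big(\frac{I^{1}f}{p}\Big)'=\frac{f}{p}-\frac{p'}{p^{2}}\,I^{1}f,
\qquad Gf(x)=-\int_{x}^{1}I^{\al}g(y)\,dy.
\]
The operator $G$ is compact on $\ld$, because $f\mapsto I^{\al}g$ is bounded and
the last integration is a Hilbert--Schmidt operator. By \eqref{domain} and
\eqref{flux}, $Gf\in\dd$ and $\da Gf=I^{1}g=(I^{1}f)/p$, so $AGf=f$. Hence $G$ is
injective, and so is $(\lambda-A)G=\lambda G-1$. By the Fredholm alternative this
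product is surjective. Therefore $\lambda-A$ is surjective.
\end{proof}

For $\gamma,s>0$ let $k_{\gamma,s}(x)=e^{-sx}x^{\gamma-1}/\Gamma(\gamma)$ for
$x>0$, and $k_{\gamma,s}(x)=0$ otherwise. This kernel is integrable on $\R$.
Suppose that $h\in L^{2}(\R)$ vanishes on $(-\infty,0)$ and equals $e^{-sx}v$ on
$(0,1)$. The definition of $I^{\gamma}$ and the Gamma integral give
\begin{equation}\label{symbol}
k_{\gamma,s}*h=e^{-sx}I^{\gamma}v\ \text{ on }(0,1),
\qquad \widehat{k}_{\gamma,s}(\xi)=(s+i\xi)^{-\gamma},
\end{equation}
with the principal branch of the power.

\begin{lem}\label{sector}
Let $0<\theta<\frac{\al\pi}{2}$ and
$c_{\theta}=\cos\big(\theta+\frac{(1-\al)\pi}{2}\big)>0$. For all $s>0$,
$|\vf|\leq\theta$ and $v\in\ld$,
\[
\Re\Big(e^{i\vf}\int_{0}^{1}e^{-2sx}(I^{1-\al}v)\,\overline{v}\,dx\Big)
\geq c_{\theta}\,s^{1-\al}\int_{0}^{1}e^{-2sx}|I^{1-\al}v|^{2}\,dx.
\]
\end{lem}

\begin{proof}
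Let $k=k_{1-\al,s}$, and let $h$ be $e^{-sx}v$ extended by zero to $\R$. The
function $\widehat{k}(\xi)=(s+i\xi)^{\al-1}$ satisfies
$|\arg\widehat{k}|\leq\frac{(1-\al)\pi}{2}$ and $|\widehat{k}|\leq s^{\al-1}$.
Hence
\[
\Re\big(e^{i\vf}\,\widehat{k}\big)\geq c_{\theta}|\widehat{k}|
\geq c_{\theta}\,s^{1-\al}|\widehat{k}|^{2}.
\]
Multiply by $|\widehat{h}|^{2}$ and integrate. By Plancherel's theorem,
\[
\Re\Big(e^{i\vf}\int_{\R}(k*h)\,\overline{h}\,dx\Big)
\geq c_{\theta}\,s^{1-\al}\int_{\R}|k*h|^{2}\,dx
\geq c_{\theta}\,s^{1-\al}\int_{0}^{1}|k*h|^{2}\,dx.
\]
In view of \eqref{symbol}, this is the claim.
\end{proof}

\section{The operator $\px\da$ and its semigroup}

Let $A_{0}=\px\da$, with domain $\dd$, be the operator corresponding to
$p\equiv1$. Here the usual inner product suffices. The next statement contains
Theorems 1 and 2 of \cite{R}.

\begin{theorem}\label{const}
The operator $A_{0}$ generates an analytic semigroup of angle $\frac{\al\pi}{2}$
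on $\ld$, and $\|e^{zA_{0}}\|\leq1$ for all $z\in\Sigma_{\al\pi/2}$.
\end{theorem}

\begin{proof}
Let $u\in\dd$. Since $(\da u)(0)=0$ and $u(1)=0$, integration by parts gives
$(-A_{0}u,u)=(I^{1-\al}u',u')$. Letting $s\to0$ in Lemma~\ref{sector}, we get
$\Re\big(e^{i\vf}(-A_{0}u,u)\big)\geq0$ for $|\vf|<\frac{\al\pi}{2}$. The case
$\vf=0$ shows that $1-A_{0}$ is injective, so it is surjective by
Lemma~\ref{onto}. Now apply the generation criterion,
Proposition~\ref{criterion} in the Appendix, to $B=-A_{0}$ and each
$\theta\in(0,\frac{\al\pi}{2})$.
\end{proof}

\begin{rem}
The angle cannot be enlarged. Fix $\chi\in C_{c}^{\infty}(0,1)\setminus\{0\}$,
and put $u_{n}=e^{(1+in)x}\chi$ and $\lambda_{n}=(in)^{1+\al}$. Then
$A_{0}u_{n}=I^{1-\al}u_{n}''$. By \eqref{symbol},
$e^{-x}(\lambda_{n}-A_{0})u_{n}$ is the restriction to $(0,1)$ of the function
with Fourier transform
$\big(\lambda_{n}-(1+i\xi)^{1+\al}\big)\widehat{\chi}(\xi-n)$. Substituting
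$\xi=n+\eta$ in Plancherel's formula and using dominated convergence, we find
that $\|(\lambda_{n}-A_{0})u_{n}\|=o(|\lambda_{n}|)$, while $\|u_{n}\|$ is
constant. If the semigroup had a larger angle, then $\lambda(\lambda-A_{0})^{-1}$
would exist and be uniformly bounded for large $\lambda$ on the ray
$\arg\lambda=\frac{(1+\al)\pi}{2}$. This is impossible, since every $\lambda_{n}$
lies on that ray.
\end{rem}

\section{The case of a general coefficient}

The main result is \cite[Theorem 3]{R}, with the same hypotheses and domain, and
with an explicit angle.

\begin{theorem}\label{main}
Let $\al\in(0,1)$ and $p\in W^{1,\infty}(0,1)$ with $p\geq\delta>0$. Then
$A=\px(p(x)\da)$, with domain $\dd$, generates an analytic semigroup of angle
$\frac{\al\pi}{2}$ on $\ld$.
\end{theorem}

\begin{proof}
Fix $\theta\in(0,\frac{\al\pi}{2})$ and equip $\ld$ with the inner product
\eqref{weight}. Let $u\in\dd$ and $w=\da u=I^{1-\al}u'$. By \eqref{flux}, $pw$
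belongs to $H^{1}(0,1)$ and vanishes at $0$. The function $e^{-2x}\overline{u}/p$
belongs to $H^{1}(0,1)$ and vanishes at $1$. Integration by parts therefore gives
\[
\langle-Au,u\rangle
=\int_{0}^{1}pw\Big(\frac{e^{-2x}\,\overline{u}}{p}\Big)'dx
=\int_{0}^{1}e^{-2x}w\,\overline{u'}\,dx
-\int_{0}^{1}e^{-2x}\Big(2+\frac{p'}{p}\Big)w\,\overline{u}\,dx.
\]
Put
\[
M=2+\|p'/p\|_{L^{\infty}},\qquad
\omega=\frac{M^{2}\|p\|_{L^{\infty}}}{4c_{\theta}\cos\theta}.
\]
We apply Lemma~\ref{sector}, with $s=1$ and $v=u'$, to the first integral on the
right, and then complete the square. For $|\vf|\leq\theta$ this yields
\begin{align*}
\Re\big(e^{i\vf}\langle-Au,u\rangle\big)
&\geq\int_{0}^{1}e^{-2x}\big(c_{\theta}|w|^{2}-M|w||u|\big)\,dx\\
&\geq-\frac{M^{2}}{4c_{\theta}}\int_{0}^{1}e^{-2x}|u|^{2}\,dx
\ \geq\ -\omega\cos\theta\,\langle u,u\rangle.
\end{align*}
Since $\cos\vf\geq\cos\theta$, the operator $B=\omega-A$ satisfies
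\[
\Re\big(e^{i\vf}\langle Bu,u\rangle\big)\geq0
\qquad\text{for } u\in\dd,\ |\vf|\leq\theta.
\]
The case $\vf=0$ shows that $1+B$ is injective, so it is surjective by
Lemma~\ref{onto}. By Proposition~\ref{criterion}, $-B$ generates an analytic
semigroup of angle $\theta$. So does $A$, with $e^{zA}=e^{\omega z}e^{-zB}$. This
property is unchanged when we return to the usual, equivalent norm. As
$\theta<\frac{\al\pi}{2}$ was arbitrary, the theorem follows.
\end{proof}

\section{Applications}

We return to problem \eqref{problem}, understood as $u_{t}=Au+f$, $u(0)=u_{0}$.
We give $\dd$ the graph norm of $A$.

\begin{theorem}
Let $u_{0}\in\ld$, and let $f:[0,T]\to\ld$ be H\"older continuous. Then
\[
u(t)=e^{tA}u_{0}+\int_{0}^{t}e^{(t-\tau)A}f(\tau)\,d\tau
\]
is the unique solution of \eqref{problem} in
\[
C([0,T];\ld)\cap C^{1}((0,T];\ld)\cap C((0,T];\dd).
\]
If $f=0$, then for every integer $j\geq0$ and every $t\in(0,T]$ we have
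$u(t)\in D(A^{j})$ and
$\|\partial_{t}^{j}u(t)\|=\|A^{j}u(t)\|\leq Ct^{-j}\|u_{0}\|$, where $C$ depends
only on $j,\al,p,T$.
\end{theorem}

\begin{proof}
These statements hold for every generator of an analytic $C_{0}$-semigroup
\cite[Proposition 2.1.1 and Theorem 4.3.1]{L}, so they follow from
Theorem~\ref{main}.
\end{proof}

\section{Appendix}

The generation criterion used above is the sectorial form of the
Lumer--Phillips theorem. Its hypotheses say that $B$ is m-sectorial with vertex
$0$ and semi-angle $\frac{\pi}{2}-\theta$.

\begin{prop}[{\cite[Chapter IX, Theorem 1.24]{K}}]\label{criterion}
Let $B$ be a densely defined linear operator in a complex Hilbert space
$(H,\langle\cdot,\cdot\rangle)$, and let $0<\theta<\frac{\pi}{2}$. Suppose that
$1+B$ is surjective and that
\[
\Re\big(e^{i\vf}\langle Bu,u\rangle\big)\geq0
\qquad\text{for all } u\in D(B),\ |\vf|\leq\theta.
\]
Then $-B$ generates an analytic $C_{0}$-semigroup of angle $\theta$, and
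$e^{-zB}$ is a contraction on $H$ for every $z\in\Sigma_{\theta}$.
\end{prop}

Finally, we derive Proposition~\ref{range} from \eqref{symbol}. We use the
standard theorem on extension by zero (\cite[Chapter 1, Section 11]{LM},
\cite[Section 1.4.4]{G}): a function belongs to $\hz$ if and only if it is the
restriction to $(0,1)$ of an element of $H^{\al}(\R)$ that vanishes on
$(-\infty,0)$.

\begin{proof}[Proof of Proposition \ref{range}]
Convolution with $k_{\al,1}$ has the symbol $(1+i\xi)^{-\al}$. It is therefore a
bijection of $L^{2}(\R)$ onto $H^{\al}(\R)$, with inverse
$V\mapsto(1+\frac{d}{dx})(k_{1-\al,1}*V)$. Both maps preserve the property of
vanishing on $(-\infty,0)$. Hence $\hz$ consists of the restrictions to $(0,1)$
of the functions $k_{\al,1}*h$, where $h\in L^{2}(\R)$ vanishes on $(-\infty,0)$.
By \eqref{symbol}, this means that $\hz=e^{-x}I^{\al}(\ld)$. Multiplication by
$e^{x}$ maps $\hz$ onto itself, and the claim follows.
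\end{proof}

\end{document}
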